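\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}


\begin{document}

\title{Dimension-free optimal regularity for fractional obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove optimal regularity in the obstacle problem for the fractional harmonic oscillator $(-\Delta+\abs{x}^2)^\sigma$, $0<\sigma<1$, in the Hermite-H\"older spaces of Stinga and Torrea, with constants depending only on $\sigma$. This is a special case of a theorem on fractional powers of Schr\"odinger operators on complete manifolds, whose only geometric hypothesis is a lower bound for the Bakry-\'Emery Ricci curvature. Optimal estimates follow in Wiener space and, up to the boundary, in arbitrary bounded convex domains. The proof uses no frequency formula, semiconvexity or blow-up. It rests on a sharp differential Harnack inequality for extensions of nonnegative subsolutions.
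\end{abstract}

\maketitle

\section{Introduction}

The obstacle problem for a fractional power of an operator $\cH$ is
\begin{equation}\label{obstacle}
\min\{\cH^\sigma u,\ u-\varphi\}=0,\qquad 0<\sigma<1.
\end{equation}
For a smooth obstacle $\varphi$, the Lewy-Stampacchia inequality bounds $\cH^\sigma u$, and so gives $u$ about $2\sigma$ derivatives. This uses only the Markov property. For the Laplacian on $\Real^n$ more is true. After the almost optimal result of L. Silvestre \cite{Si}, and the case $\sigma=1/2$ due to I. Athanasopoulos and L. Caffarelli \cite{AC}, it was shown by L. Caffarelli, S. Salsa and L. Silvestre \cite{CSS} that $u\in C^{1,\sigma}$ when $\varphi\in C^{2,1}$. The exponent cannot be raised, since $u-\varphi$ behaves like $(x_1)_+^{1+\sigma}$ at regular points of the free boundary.

With this problem as a motivation, P. R. Stinga and J. L. Torrea \cite{ST2} built a linear Schauder theory for the powers of the harmonic oscillator $H=-\Delta+\abs{x}^2$. Their space $C^{0,\alpha}_H$ has the norm
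$$\norm{g}_{C_H^{0,\alpha}}=\sup_{x\neq x'}\frac{\abs{g(x)-g(x')}}{\abs{x-x'}^\alpha}+\sup_x\,(1+\abs{x})^\alpha\abs{g(x)},$$
and $C^{k,\alpha}_H$ is defined through the derivatives $A_{\pm i}=\pm\partial_{x_i}+x_i$. They predicted that nonlinear problems for $H^\sigma$ would have their correct estimates in these spaces.

We confirm this for \eqref{obstacle}, and we show that the exponent $1+\sigma$ does not depend on Euclidean structure at all. It follows from a lower curvature bound, with constants independent of the dimension.

Let $(M,d)$ be a complete connected Riemannian manifold, $b$ a smooth vector field and $V\geq0$ a smooth function. Put
$$L=-\Delta-b\cdot\nabla,\qquad\cH=L+V,\qquad P_t=e^{-tL},\qquad T_t=e^{-t\cH}.$$
We assume that, for some $K\geq1$ and all tangent vectors $\xi$,
\begin{gather}
\operatorname{Ric}(\xi,\xi)-\langle\nabla_\xi b,\xi\rangle\geq-K\abs{\xi}^2,\label{curv}\\
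\abs{\nabla V}\leq K(1+V),\qquad LV\leq K(1+V).\label{pot}
\end{gather}
The harmonic oscillator satisfies both conditions with $K=1$ in every dimension. So does $1$ plus the Ornstein-Uhlenbeck operator.

We write $\norm{\cdot}$ for the norm of $L^\infty(M)$. Smoothness of order $0<\beta<2$ is measured by the semigroup, in the spirit of \cite{MSTZ}:
$$\norm{g}_\beta=\norm{g}+\sup_{t>0}t^{-\beta/2}\norm{P_tg-g}.$$
The norm $\norm{g}_{\beta,\cH}$ is defined in the same way with $T_t$. For obstacles we use
$$\norm{\varphi}_*=\norm{\varphi}+\norm{\cH\varphi}+\norm{\nabla\cH\varphi},$$
which plays the role of the $C^{2,1}$ norm. By \emph{the solution} of \eqref{obstacle} we mean the least bounded function $u\geq\max(\varphi,0)$ with $\cH^\sigma u\geq0$, in the weak sense recalled in Section \ref{S2}. The problem is homogeneous in $\varphi$, so we may normalize.

\

\noindent{\bf Theorem A.}
\textit{Assume \eqref{curv} and \eqref{pot}. Let $0<\sigma<1$ and $\norm{\varphi}_*\leq1$. The solution $u$ exists, $w=\cH^\sigma u$ is a continuous function, and $w(u-\varphi)=0$. The following hold with a constant $C$ that depends only on $\sigma$ and $K$.
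\begin{enumerate}[({A}1)]
\item $\norm{u}_{1+\sigma,\cH}+\norm{w}_{1-\sigma,\cH}+\norm{u}_{1+\sigma}+\norm{w}_{1-\sigma}\leq C$.
\item For all $x,x'\in M$,
$$\abs{w(x)-w(x')}\leq C\,d(x,x')^{1-\sigma}.$$
Moreover, $w\leq C(1+V)^{-(1-\sigma)/2}$ and $u\leq C(1+V)^{-1}$.
\item $u\in C^1(M)$ and $\abs{\nabla(u-\varphi)}\leq C(u-\varphi)^{\sigma/(1+\sigma)}$. In particular,
$$u(x)-\varphi(x)\leq C\,d(x,\{u=\varphi\})^{1+\sigma}.$$
\end{enumerate}}

\

No upper curvature bound, injectivity radius or doubling property is involved, and $L$ need not be symmetric. The estimates therefore pass to singular and infinite dimensional limits.

\

\noindent{\bf Theorem B.}
\textit{Let $0<\sigma<1$. In each case below $\norm{\varphi}_*\leq1$, and $C$ depends only on $\sigma$.
\begin{enumerate}[({B}1)]
\item Let $\cH=H$ on $\Real^n$, where every function in $C_H^{2,1}$ has finite norm $\norm{\cdot}_*$. Then $u\in C_H^{1,\sigma}$, $H^\sigma u\in C_H^{0,1-\sigma}$, and
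$$\norm{u}_{C_H^{0,\sigma}}+\max_{1\leq\abs{i}\leq n}\norm{A_iu}_{C_H^{0,\sigma}}+\norm{H^\sigma u}_{C_H^{0,1-\sigma}}\leq C.$$
\item Let $\cH=1-\Delta$ with Neumann conditions in a bounded convex open set $\Omega\subset\Real^n$, and let $u$ minimize $\langle\cH^\sigma u,u\rangle$ subject to $u\geq\varphi$. Then the $C^{0,1-\sigma}(\overline\Omega)$ norm of $\cH^\sigma u$ and the Lipschitz constant of $(u-\varphi)^{1/(1+\sigma)}$ in $\overline\Omega$ are at most $C$.
\item Let $\cH=1+\cO$, where $\cO$ is the Ornstein-Uhlenbeck operator on $\Real^{\mathbb N}$ with the standard Gaussian measure and $\nabla$ is the Malliavin gradient. Let $u$ minimize $\langle\cH^\sigma u,u\rangle$ subject to $u\geq\varphi$. Then
$$\norm{u}_{1+\sigma,\cH}+\norm{\cH^\sigma u}_{1-\sigma,\cH}+\big\Vert\nabla(u-\varphi)^{1/(1+\sigma)}\big\Vert\leq C.$$
\end{enumerate}}

\

The main tool seems to be of independent interest. Suppose that the left side of \eqref{curv} is nonnegative. Let $g\geq0$ be bounded with $L^sg\leq0$, and let $F(x,y)$ be its extension in the sense of \cite{CS,ST1}. We prove in Theorem \ref{Thm:flat} that
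\begin{equation}\label{LY}
y\left(\abs{\nabla F}^2+F_y^2\right)\leq2sFF_y.
\end{equation}
There is equality for the extension of $(x_1)_+^s$ in $\Real^n$. The inequality says that $\log F$ becomes subharmonic when $y$ is regarded as the radial variable of a plane, \emph{whatever the value of $s$}. Subsolutions of different orders can then be compared. In the obstacle problem $\abs{\nabla(u-\varphi)}$ and $w$ are, up to bounded errors, subsolutions of orders $\sigma$ and $1-\sigma$, and their product vanishes. We obtain a sharp bound for the product of their extensions, and this bound forces optimal regularity.

Section \ref{S2} contains the two arguments at the core of the paper. Proposition \ref{Prop:Harnack} gives \eqref{LY}, and Proposition \ref{Prop:reg} converts a product bound into regularity. Section \ref{S3} introduces the extension and penalization operators. The product bound and Theorems A and B are proved in Section \ref{S4}. The auxiliary estimates are gathered in Section \ref{S5}, and their proofs do not rely on Sections \ref{S3} and \ref{S4} or on the two Propositions.

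In a fixed dimension, local optimal regularity is known for many operators. Variable coefficient thin obstacle problems are treated by N. Guillen \cite{Gu}, H. Koch, A. R\"uland and W. Shi \cite{KRS,RS}, and A. Banerjee, F. Buseghin and N. Garofalo \cite{BBG}. For general translation invariant kernels see \cite{CRS,FRS,RW}. These works rely on monotonicity formulas, Carleman or epiperimetric inequalities, or blow-up, and their constants depend on the dimension and on the coefficients in a chart. What we add is the uniformity, its consequences in Theorem B, and a different proof even for the fractional Laplacian. We do not study the free boundary, nor the least regularity needed on $\varphi$.

The Lewy-Stampacchia inequality was put in abstract form by N. Gigli and S. Mosconi \cite{GM}. It is behind the recent dimension-free weak type bounds for Riesz transforms \cite{OSS,Ou}; for earlier dimension-free results on $H$ see \cite{HRST}. To our knowledge, no dimension-free estimate of the optimal order $1+\sigma$ was available. Our product bound is modelled on that of H. W. Alt, L. Caffarelli and A. Friedman \cite{ACF}, of which fractional versions for two functions of the same order appear in \cite{TVZ}. The proof of \eqref{LY} follows the maximum principle method of L. Modica \cite{Mo} and of P. Li and S.-T. Yau \cite{LY}. A Li-Yau inequality for a parabolic extension problem is proved in \cite{GT}.

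Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $K$ and on the orders $\sigma$, $s$, $\beta$. Further dependence is shown by subscripts.

\section{Two abstract results}\label{S2}

Let $X_t$ be the diffusion generated by $-L$, which does not explode under \eqref{curv}. With $I_t=\int_0^tV(X_r)\,dr$, we have $P_tg(x)=\mathbb E_xg(X_t)$ and $T_tg(x)=\mathbb E_x[e^{-I_t}g(X_t)]$. These are weak* continuous contraction semigroups on $L^\infty(M)$ with smooth kernels. We use the standard facts (see \cite{BGL} and \cite[Chapter 2]{Wa})
\begin{gather}
\abs{\nabla P_tg}\leq e^{Kt}P_t\abs{\nabla g},\qquad\norm{\nabla P_tg}\leq C\min(t,1)^{-1/2}\norm{g},\label{grad}\\
P_t(g_1g_2)-P_tg_1\,P_tg_2=2\int_0^tP_{t-r}\langle\nabla P_rg_1,\nabla P_rg_2\rangle\,dr.\label{cov}
\end{gather}
If \eqref{curv} holds with $K=0$, then $\min(t,1)$ may be replaced by $t$.

Put $R_\tau=(1+\tau L)^{-1}$ and $S_\tau=(1+\tau\cH)^{-1}$. The domains $D(L)$ and $D(\cH)$ are the images of $L^\infty$ under these operators. They contain the bounded $C^2$ functions for which $Lg$, respectively $\cH g$, is bounded. For $g\in D(L)$ and $0<s<1$,
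$$L^sg=\frac1{\Gamma(-s)}\int_0^\infty(P_tg-g)\,\frac{dt}{t^{1+s}}.$$
For $g,h\in L^\infty$ and $0<s\leq1$, we write $L^sg\leq h$ if $L^sR_\tau g\leq R_\tau h$ for all $\tau>0$. Equalities, and the same relations for $\cH$, are defined likewise. Since $L^sR_\tau$ is the integral of $P_t$ against a finite measure, \emph{these relations pass to bounded weak* limits}. Identities between functions of $L$, or of $\cH$, are identities between Laplace transforms; see \cite{SSV}.

The Poisson operators of \cite{ST1} are
$$\Pi^s_yg=\int_0^\infty k_s(y,t)P_tg\,dt,\qquad k_s(y,t)=c_s\frac{y^{2s}e^{-y^2/4t}}{t^{1+s}},\qquad c_s=\frac1{4^s\Gamma(s)}.$$
On $M\times(0,\infty)$ we write $\bn=(\nabla,\partial_y)$ and
$$\cE_s=-L+\partial_y^2+\Big(\frac{1-2s}y+Ky\Big)\partial_y.$$
The drift $Ky$ is there to compensate the negative curvature.

\begin{prop}\label{Prop:Harnack}
Assume \eqref{curv} for some $K\geq0$, and let $0<s<1$. Let $F$ be a smooth solution of $\cE_sF=0$ with $0<yF_y\leq2sF$. Suppose that $\omega(y)=\sup_xy\abs{\nabla F}^2/F_y$ is locally bounded and tends to $0$ as $y\to0$ and as $y\to\infty$. Then \eqref{LY} holds.
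\end{prop}

\begin{proof}
Put $B=F_y/y$, $Z=\nabla F/B$, $z=\abs{Z}$ and $q=z^2+y^2$. We must show that
$$\Psi:=Bq-2sF=Bz^2-D\leq0,\qquad\hbox{where }D=2sF-y^2B\geq0.$$
Note that $\Psi\leq\omega(y)$, and that $z>0$ wherever $\Psi>0$. We work at such a point.

Differentiating the equation in $y$ gives
$$\cE_sB=-\frac2yB_y-2KB,\qquad\hbox{and then}\qquad\cE_sD=\frac2yD_y.$$
Bochner's formula and \eqref{curv} give $\cE_s\abs{\nabla F}^2\geq2\abs{\bn\nabla F}^2-2K\abs{\nabla F}^2$. Hence
$$\cE_s\frac{\abs{\nabla F}^2}B\geq\frac2B\abs{\bn\nabla F-Z\otimes\bn B}^2-2KBz^2-z^2\cE_sB=2B\abs{\bn Z}^2+\frac2yz^2B_y.$$
Let a subscript $e$ denote the derivative in the direction $e=Z/z$. Since $\abs{\bn Z}^2\geq z_e^2+z_y^2$, we get
\begin{equation}\label{H1}
\cE_s\Psi-\frac2y\Psi_y\geq2B\Big(z_e^2+z_y^2-\frac{2zz_y}y\Big).
\end{equation}
Next,
$$\Psi_e=qB_e+2Bzz_e-2sBz,\qquad\Psi_y=qB_y+2Bzz_y+(2-2s)yB.$$
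The identity $y\nabla B=\partial_y\nabla F$ gives $yB_e=zB_y+Bz_y$. Therefore
\begin{equation}\label{H2}
y\Psi_e-z\Psi_y=BJ,\qquad J=(y^2-z^2)z_y+2yz(z_e-1).
\end{equation}
Expanding the squares, one checks that
$$z_e^2+z_y^2-\frac{2zz_y}y=\frac{2zJ}{qy}+\Big(z_e-\frac{2z^2}q\Big)^2+\Big(z_y-\frac{2yz}q\Big)^2.$$
Together with \eqref{H1} and \eqref{H2}, this yields
$$\cE_s\Psi\geq\frac2y\Big(\frac{2yz}q\,\Psi_e+\frac{y^2-z^2}q\,\Psi_y\Big)\geq-\frac2y\abs{\bn\Psi}.$$
By Lemma \ref{Lem:MP}, $\Psi\leq\max(\omega(y_0),\omega(y_1))$ on $M\times[y_0,y_1]$. Let $y_0\to0$ and $y_1\to\infty$.
\end{proof}

\begin{prop}\label{Prop:reg}
Let $v,w,a\geq0$ and $f$ be bounded functions, with $v$ Lipschitz. Suppose that, for some $N\geq1$:
\begin{enumerate}[(a)]
\item $\norm v$, $\norm w$, $\norm a$ and $\norm f_{1-\sigma}$ are at most $N$.
\item $L^\sigma v=w-f$, $\ vw=0$ and $\abs{\nabla v}\leq a$.
\item $Lv\leq N$, $\ L^\sigma a\leq N$ and $L^{1-\sigma}w\leq N$.
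\item $\big(\Pi_y^\sigma a+y^{2\sigma}\big)^{1-\sigma}\big(\Pi_y^{1-\sigma}w\big)^\sigma\leq Ny^{2\sigma(1-\sigma)}$ for $0<y\leq1$.
\end{enumerate}
Then $\norm v_{1+\sigma}\leq C_N$.
\end{prop}

\begin{proof}
In this proof constants may depend on $N$. Put $\gamma=1+\sigma$, $\Lambda=\{v=0\}$ and $W_y=\Pi_y^{1-\sigma}w$. For $0<\delta\leq1$ let
$$\fm=\sup_{t\geq\delta}t^{-\gamma/2}\norm{P_tv-v}<\infty.$$
We shall bound $\fm$ independently of $\delta$, and we may assume $\fm\geq1$.

\emph{Step 1: oscillation of $W_y$.} Since $Lv\leq N$,
\begin{equation}\label{mono}
h\mapsto P_hv+Nh\quad\hbox{is nondecreasing on }[0,\infty).
\end{equation}
Thus $\norm{P_hv-v}\leq C\fm\max(h,\delta)^{\gamma/2}$ for all $h$. For $\tilde v=R_\delta v$ it follows that $\norm{v-\tilde v}=\delta\norm{L\tilde v}\leq C\fm\delta^{\gamma/2}$, and hence $\norm{\tilde v}_\gamma\leq C\fm$. Let $\delta\leq y^2\leq1$ and write
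$$W_y=\Pi_y^{1-\sigma}(L^\sigma\tilde v+f)+\Pi_y^{1-\sigma}L^\sigma(v-\tilde v).$$
The first term has norm $\norm\cdot_{1-\sigma}$ at most $C\fm$, by Lemma \ref{Lem:Holder}(b). The second is bounded by $C\fm y^{1-\sigma}$, by Lemma \ref{Lem:Poisson}(a). So Lemma \ref{Lem:Holder}(a) gives
\begin{equation}\label{osc}
P_h\big(\abs{W_y-W_y(x)}^2\big)(x)\leq C\fm^2(h+y^2)^{1-\sigma},\qquad x\in M,\ h>0.
\end{equation}

\emph{Step 2: $W_y$ is large at an almost extremal point.} Choose $t\geq\delta$ and $x$ with $\abs{P_tv(x)-v(x)}\geq\frac12\fm t^{\gamma/2}$. Let $\ell,\kappa\geq1$ be parameters, to be fixed below, and put $y=\ell\sqrt t$. Suppose that $\fm$ is large in terms of $\ell$, $\kappa$ and the data. Since $t^{\gamma/2}\leq4N/\fm$, we have $\kappa y^2\leq1$. By \eqref{mono}, $P_tv(x)-v(x)$ is positive and
\begin{equation}\label{vlarge}
P_hv(x)\geq P_hv(x)-v(x)\geq\tfrac14\fm\ell^{-\gamma}y^\gamma,\qquad t\leq h\leq\kappa y^2.
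\end{equation}
We have $\norm{\Pi_y^{1-\sigma}f-f}\leq Cy^{1-\sigma}$ and $w\geq0$. Hence Lemma \ref{Lem:Poisson}(c) gives
$$P_{y^2}v-v\leq Cy^{2\sigma}(W_y+y^{1-\sigma})$$
almost everywhere, and by continuity everywhere. For large $\fm$ we conclude that
\begin{equation}\label{Wlarge}
W_y(x)\geq c_1\fm\ell^{-\gamma}y^{1-\sigma}\geq y^{1-\sigma},
\end{equation}
where $c_1$ does not depend on $\ell$ or $\kappa$.

\emph{Step 3: $\Lambda$ is small as seen from $x$.} By \textit{(d)} and \eqref{Wlarge}, $\Pi_y^\sigma a(x)+y^{2\sigma}\leq Cy^\sigma$. Parts (b) and (d) of Lemma \ref{Lem:Poisson} then give $P_ha(x)\leq C_\kappa y^\sigma$ for $h\leq\kappa y^2$. Let $p(h)=P_h\chi_\Lambda(x)$. Since $v\chi_\Lambda=0$, \eqref{cov} and \eqref{grad} show that
$$p(h)P_hv(x)\leq C\int_0^hr^{-1/2}P_ha(x)\,dr\leq C_\kappa y^\gamma,\qquad h\leq\kappa y^2.$$
By \eqref{vlarge},
\begin{equation}\label{psmall}
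p(h)\leq C_\kappa\ell^\gamma/\fm,\qquad t\leq h\leq\kappa y^2.
\end{equation}

\emph{Step 4: conclusion.} By \textit{(b)} and Lemma \ref{Lem:Poisson}(b), $w=w\chi_\Lambda\leq W_y\chi_\Lambda+Cy^{2-2\sigma}$. With the Cauchy-Schwarz inequality and \eqref{osc},
$$P_hw(x)\leq p(h)W_y(x)+C\fm\sqrt{p(h)}\,(h+y^2)^{(1-\sigma)/2}+Cy^{2-2\sigma}.$$
Integrating against $k_{1-\sigma}(y,h)\,dh$, we obtain
\begin{equation}\label{closing}
W_y(x)\leq\Theta W_y(x)+C_2\Theta\fm y^{1-\sigma}+Cy^{2-2\sigma},
\end{equation}
where $C_2$ does not depend on $\ell$ or $\kappa$, and
$$\Theta=c_{1-\sigma}\int_0^\infty r^{\sigma-2}e^{-1/4r}(1+r)^{(1-\sigma)/2}\sqrt{p(ry^2)}\,dr.$$
Split this integral at $\ell^{-2}$ and $\kappa$. By \eqref{psmall},
$$\Theta\leq Ce^{-\ell^2/8}+C\kappa^{-(1-\sigma)/2}+C_\kappa(\ell^\gamma/\fm)^{1/2}.$$
Fix first $\ell$ and then $\kappa$ so that $\Theta\leq\min\{1/2,\,c_1\ell^{-\gamma}/(4C_2)\}$ for all large $\fm$. Then \eqref{closing} gives
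$$W_y(x)\leq\tfrac12c_1\fm\ell^{-\gamma}y^{1-\sigma}+Cy^{1-\sigma},$$
which contradicts \eqref{Wlarge} if $\fm$ is large. Thus $\fm\leq C$, and we let $\delta\to0$.
\end{proof}

\section{The operators}\label{S3}

\subsection*{The extension operator: $E^s_y$}

Let $\theta(t)=(1-e^{-2Kt})/2K$, and define
$$\tilde k_s(y,t)=\theta'(t)k_s(y,\theta(t)),\qquad E_y^sg=\int_0^\infty\tilde k_s(y,t)P_tg\,dt.$$
We also need the solution $\eta_s(y)=\int_0^yr^{2s-1}e^{-Kr^2/2}\,dr$ of $\cE_s\eta_s=0$. Suppose that $0\leq g\leq1$ and $L^sg\leq1$. By Lemma \ref{Lem:curved}(c), there is $N_0=N_0(s,K)\geq1$ such that
\begin{equation}\label{ext}
F(\cdot,y)=E_y^sg+N_0\eta_s(y)\qquad\hbox{satisfies}\qquad y^{1-2s}F_y\geq e^{-Ky^2/2}.
\end{equation}
We call $F$ the \emph{$s$-extension} of $g$. It solves $\cE_sF=0$. It increases with $y$ and tends weakly* to $g$ as $y\to0$. Using Lemma \ref{Lem:curved}(b), we have
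\begin{equation}\label{extcomp}
g\leq F(\cdot,y)\leq C,\qquad\Pi_y^sg+y^{2s}\leq CF(\cdot,y),\qquad0<y\leq1.
\end{equation}

\begin{thm}\label{Thm:Harnack}
Let $0\leq g\leq1$ and $L^sg\leq1$. The $s$-extension $F$ of $g$ satisfies \eqref{LY}. Consequently $\abs{\bn F}\leq2sF/y$, and
$$\cN\log F\geq0,\qquad\hbox{where }\ \cN=-L+\partial_y^2+\Big(\frac1y+Ky\Big)\partial_y.$$
\end{thm}

\begin{proof}
The functions $R_\tau g$ satisfy the same hypotheses as $g$. Their extensions converge to $F$ pointwise as $\tau\to0$, and locally with all derivatives by interior elliptic estimates. So we may assume that $g$ is Lipschitz, in which case $\sup_t\norm{\nabla P_tg}<\infty$.

We have $y\partial_y\tilde k_s\leq2s\tilde k_s$ and $y\eta_s'\leq2s\eta_s$. Hence $0<yF_y\leq2sF$. By \eqref{ext},
$$\omega(y)\leq C_g\,y^{2-2s}e^{Ky^2/2}\Big(\int_0^\infty\tilde k_s(y,t)\,dt\Big)^2,$$
which tends to $0$ at both ends by Lemma \ref{Lem:curved}(b). Proposition \ref{Prop:Harnack} gives \eqref{LY}, and the gradient bound follows. Finally, $\cN=\cE_s+(2s/y)\partial_y$, so that
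$$F^2\,\cN\log F=\frac{2s}yFF_y-\abs{\bn F}^2\geq0.\qedhere$$
\end{proof}

In nonnegative curvature no correction is needed.

\begin{thm}\label{Thm:flat}
Assume \eqref{curv} with $K=0$. If $g\geq0$ is bounded and $L^sg\leq0$, then $F=\Pi_y^sg$ satisfies \eqref{LY}.
\end{thm}

\begin{proof}
Again we may assume that $g$ is Lipschitz. Then $\abs{\nabla F}\leq C_g\min(1,1/y)$, and $F_y\geq0$ by \eqref{Pid} below. Apply Proposition \ref{Prop:Harnack} to $F+\eps y^{2s}$, for which $\omega(y)\leq C_{g,\eps}y^{2-2s}\min(1,y^{-2})$, and let $\eps\to0$.
\end{proof}

\subsection*{The penalization operator: $(1+\eps\cH^\sigma)^{-1}$}

For $0<\eps\leq1$, let $\nu_\eps$ be the probability measure on $(0,\infty)$ with Laplace transform $(1+\eps\lambda^\sigma)^{-1}$. Then $G_\eps=(1+\eps\cH^\sigma)^{-1}=\int T_t\,d\nu_\eps(t)$. We use this operator to construct the solution. Throughout, $\varrho=S_11$.

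\begin{thm}\label{Thm:structure}
Let $\norm\varphi_*\leq1$. The solution $u$ of \eqref{obstacle} exists, it is Lipschitz, and $0\leq u\leq2\varrho$. There are functions $a$ and $f$ such that $v=u-\varphi$ and $w=\cH^\sigma u$ satisfy hypotheses \textit{(a)}, \textit{(b)} and \textit{(c)} of Proposition \ref{Prop:reg} with $N=C$. Moreover, $aw=0$ almost everywhere.
\end{thm}

\begin{proof}
\emph{Step 1: penalization.} Starting from $u^0=0$, put $u^{k+1}=G_\eps\max(u^k,\varphi)$. This sequence increases to a function $0\leq u_\eps\leq1$ such that
$$\cH^\sigma u_\eps=w_\eps:=\eps^{-1}(\varphi-u_\eps)_+.$$
The function $v_\eps=u_\eps-\varphi$ equals $G_\eps(v_\eps^+-\eps\cH^\sigma\varphi)$. Hence $v_\eps\geq-C\eps$, that is, $w_\eps\leq C$.

The property
$$g\leq T_tg+\int_0^tT_r1\,dr\quad\hbox{for all }t>0$$
holds for $0$ and for $\varphi$. It is preserved by maxima and by $G_\eps$, so it holds for $u_\eps$. Integration against $\tau^{-1}e^{-t/\tau}dt$ gives $u_\eps-S_\tau u_\eps\leq\tau S_\tau1$. Therefore
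\begin{equation}\label{onesided}
\cH S_\tau u_\eps\leq1,\qquad u_\eps\leq2\varrho.
\end{equation}
Also $\abs\varphi=\abs{S_1(\varphi+\cH\varphi)}\leq\varrho$.

\emph{Step 2: the gradient.} Let $m=K+1$ and
\begin{align*}
g_\eps&=\big((\cH+m)^\sigma-\cH^\sigma\big)u_\eps-(\cH+m)^\sigma\varphi\\
&=\frac1{\abs{\Gamma(-\sigma)}}\int_0^\infty\frac{1-e^{-mt}}{t^{1+\sigma}}\,T_tu_\eps\,dt-\frac1{\Gamma(1-\sigma)}\int_0^\infty\frac{e^{-mt}}{t^\sigma}\,T_t(\cH+m)\varphi\,dt.
\end{align*}
We claim that $\norm{g_\eps}+\norm{\nabla g_\eps}\leq C$. The formula
$$T_tu_\eps-u_\eps=\frac1{\Gamma(\sigma)}\int_0^\infty\big((r-t)_+^{\sigma-1}-r^{\sigma-1}\big)T_rw_\eps\,dr$$
gives $\norm{T_tu_\eps-u_\eps}\leq Ct^\sigma$. So $\norm{\nabla T_tu_\eps}\leq C\min(t,1)^{(\sigma-1)/2}$, by Lemma \ref{Lem:Holder}(a). This handles the first integral in $g_\eps$. For the second, note that $\norm{\nabla\varphi}\leq C$ by Lemma \ref{Lem:V}(b), and use Lemma \ref{Lem:V}(c).

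Put $\widehat G=(1+\eps(\cH+m)^\sigma)^{-1}=\int e^{-mt}T_t\,d\nu_\eps$ and $G^0=(1+\eps(L+1)^\sigma)^{-1}$. Both have norm at most $(1+\eps)^{-1}$. Since $\int te^{-t}d\nu_\eps\leq\eps$, Lemma \ref{Lem:V}(c) gives
\begin{equation}\label{Ghat}
\big\vert\nabla\widehat G\psi\big\vert\leq G^0\abs{\nabla\psi}+C\min\{\norm\psi,\ \eps\norm{\psi/\varrho}\}.
\end{equation}
The equation for $v_\eps$ can be rewritten as
$$v_\eps=\widehat G(v_\eps^++\eps g_\eps).$$
So $v_\eps$ is the uniform limit of the iterates, starting from $0$, of the contraction $\psi\mapsto\widehat G(\psi^++\eps g_\eps)$. By \eqref{Ghat} their Lipschitz constants stay bounded, and hence $v_\eps$ is Lipschitz.

Let $a_\eps=\abs{\nabla v_\eps^+}$. Then $a_\eps w_\eps=0$. As $v_\eps^+\leq3\varrho$, \eqref{Ghat} gives
$$a_\eps\leq\abs{\nabla v_\eps}\leq G^0a_\eps+C\eps.$$
It follows that $\norm{a_\eps}\leq C$ and $\norm{\nabla v_\eps}\leq C$. The function $\tilde a_\eps=G^0a_\eps\geq0$ satisfies
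$$\eps(L+1)^\sigma\tilde a_\eps=a_\eps-\tilde a_\eps\leq C\eps.$$
Since $(L+1)^\sigma-L^\sigma$ is a positive operator, $L^\sigma\tilde a_\eps\leq C$. The same identity shows that $\norm{R_1(a_\eps-\tilde a_\eps)}\leq C\eps$.

\emph{Step 3: the limit.} Along a sequence $\eps\to0$, we have $u_\eps\to u$ locally uniformly, while $w_\eps\to w$ and $a_\eps\to a$ weakly*. By Step 2, $\tilde a_\eps\to a$ weakly* as well. Thus
$$v\geq0,\qquad\cH^\sigma u=w\geq0,\qquad vw=0,\qquad\abs{\nabla v}\leq a,\qquad L^\sigma a\leq C.$$
Let $U\geq\max(\varphi,0)$ be bounded with $\cH^\sigma U\geq0$. Then $G_\eps U\leq U$, so $u^k\leq U$ by induction, and $u\leq U$. Hence $u$ is the solution.

By Lemma \ref{Lem:V}(d) and \eqref{onesided},
$$L^{1-\sigma}S_\tau w_\eps\leq\cH^{1-\sigma}S_\tau w_\eps=\cH S_\tau u_\eps\leq1,\qquad LS_\tau v\leq\cH S_\tau v\leq2.$$
Letting $\tau\to0$, we get $L^{1-\sigma}w_\eps\leq1$, $L^{1-\sigma}w\leq1$ and $Lv\leq2$. Similarly, from
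$$L^\sigma S_\tau u=S_\tau w-(\cH^\sigma-L^\sigma)S_\tau u$$
we get $L^\sigma v=w-f$, where $f$ is a weak* limit of $L^\sigma\varphi+(\cH^\sigma-L^\sigma)S_\tau u$. Lemmas \ref{Lem:V}(d),(e) and \ref{Lem:Holder}(b) give $\norm f_{1-\sigma}\leq C$.

\emph{Step 4: $aw=0$.} By Lemma \ref{Lem:Poisson}(b), $w_\eps\leq\Pi_y^{1-\sigma}w_\eps+Cy^{2-2\sigma}$. Let $\eps\to0$ and then $y\to0$. The same Lemma gives $\limsup w_\eps\leq w$ almost everywhere, so $(w_\eps-w)_+\to0$ in $L^1_{\rm loc}$. Together with weak* convergence, this shows that $w_\eps\to w$ in $L^1_{\rm loc}$. We may now pass to the limit in $a_\eps w_\eps=0$.
\end{proof}

\section{Proofs of the main results}\label{S4}

\subsection{A product estimate for subsolutions of complementary orders}

\begin{thm}\label{Thm:product}
Let $0<s<1$ and $0\leq g_1,g_2\leq1$. Suppose that $L^sg_1\leq1$, $L^{1-s}g_2\leq1$ and $g_1g_2=0$ almost everywhere. Then, for $0<y\leq1$,
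$$\big(\Pi_y^sg_1+y^{2s}\big)^{1-s}\big(\Pi_y^{1-s}g_2+y^{2-2s}\big)^s\leq Cy^{2s(1-s)}.$$
\end{thm}

\begin{proof}
Put $s_1=s$ and $s_2=1-s$, and let $F_i$ be the $s_i$-extension of $g_i$. By \eqref{extcomp}, it is enough to bound from above, for $y\leq1$, the function
$$\Phi=\frac1{s_1}\log F_1+\frac1{s_2}\log F_2-2\log y+\frac K2y^2.$$
We have $\cN\log y=K$ and $\cN y^2\geq4$, so Theorem \ref{Thm:Harnack} gives $\cN\Phi\geq0$. Clearly $\Phi(\cdot,1)\leq C$. The issue is the behavior at $y=0$, which we control after averaging in $x$.

Where $g_1=0$, we have
$$\frac1{s_1}\log F_1-2\log y=\frac1{s_1}\log\frac{F_1-g_1}{y^{2s_1}}\leq\frac1{s_1}\,\frac{F_1-g_1}{y^{2s_1}},$$
and symmetrically where $g_2=0$. Since $g_i\leq F_i\leq C$, it follows that
$$\Phi(\cdot,y)\leq C+C\sum_{i=1}^2y^{-2s_i}\big(F_i(\cdot,y)-g_i\big)\quad\hbox{a.e.},\qquad0<y\leq1.$$
Now $\norm{P_tR_\tau g_i-R_\tau g_i}\leq C_\tau\min(t,1)$. By Lemma \ref{Lem:curved}(b), $R_\tau(F_i-g_i)\leq C_\tau y^{2s_i}$. Hence $R_\tau\Phi\leq C_\tau$ on $M\times(0,1]$.

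On each strip $M\times[\delta,1]$, the function $\Phi$, its derivatives in $y$, and $L\Phi$ are bounded. This follows from the kernel formula, the equations $\cE_{s_i}F_i=0$, the lower bound $F_i\geq\eta_{s_i}$ and the gradient bound in Theorem \ref{Thm:Harnack}. So $R_\tau\Phi$ is smooth and $\cN R_\tau\Phi=R_\tau\cN\Phi\geq0$. Given $\eps>0$, apply Lemma \ref{Lem:MP} to $R_\tau\Phi+\eps\log y$ on $M\times[\delta,1]$, with $\delta$ so small that the values on $y=\delta$ are below $\sup\Phi(\cdot,1)$. We get
$$R_\tau\Phi+\eps\log y\leq\sup\Phi(\cdot,1)\leq C.$$
This bound does not depend on $\tau$. Let $\delta\to0$, $\eps\to0$ and $\tau\to0$, in that order.
\end{proof}

\subsection{Proof of Theorem A}

Take $u,v,w,a,f$ from Theorem \ref{Thm:structure}. Theorem \ref{Thm:product}, applied to $a/C$ and $w/C$, gives hypothesis \textit{(d)} of Proposition \ref{Prop:reg}. Hence $\norm v_{1+\sigma}\leq C$.

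Since $\norm{L\varphi}\leq C$, also $\norm u_{1+\sigma}\leq C$. Lemma \ref{Lem:V}(e) then gives $\norm u_{1+\sigma,\cH}\leq C$. Apply Lemma \ref{Lem:Holder}(b) to $w=\cH^\sigma u$ and to $w=L^\sigma v+f$. This proves \textit{(A1)}.

The H\"older bound in \textit{(A2)} is Lemma \ref{Lem:Holder}(a). In particular $w$ is continuous, and $wv=0$ everywhere. The bound for $u$ follows from $u\leq2\varrho$ and Lemma \ref{Lem:V}(a). Next, by \textit{(A1)} and Lemma \ref{Lem:Holder}(a),
$$w(x)\big(1-T_t1(x)\big)\leq\abs{w(x)-T_tw(x)}+P_t\big(\abs{w-w(x)}\big)(x)\leq Ct^{(1-\sigma)/2}.$$
When $V(x)$ is large, Lemma \ref{Lem:V}(a) gives $T_t1(x)\leq1/2$ for $t=C/(1+V(x))$. This completes \textit{(A2)}.

We turn to \textit{(A3)}. By Lemma \ref{Lem:Holder}(c), $u$ and $v$ are $C^1$. Take $s=(3+\sigma)/4$, so that $1+\sigma<2s<2$. Since $v-P_tv\leq C\min(t,1)$, we have $L^sv\leq C$. Choose $C_0$ such that $g=v/C_0$ satisfies $g\leq1$ and $L^sg\leq1$, and let $F$ be the $s$-extension of $g$. We have $\norm{P_tg-g}\leq Ct^{(1+\sigma)/2}$ and $\norm{\nabla P_tg-\nabla g}\leq Ct^{\sigma/2}$. Hence Lemma \ref{Lem:curved}(b) gives, for $y\leq1$,
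$$F(\cdot,y)\leq g+Cy^{1+\sigma},\qquad\abs{\nabla F(\cdot,y)-\nabla g}\leq Cy^\sigma.$$
By Theorem \ref{Thm:Harnack},
$$\abs{\nabla g}\leq\frac{2F}y+Cy^\sigma\leq\frac{2g}y+Cy^\sigma.$$
Choose $y=g(x)^{1/(1+\sigma)}$, or let $y\to0$ if $g(x)=0$. This is the gradient bound. It implies that $v^{1/(1+\sigma)}$ is Lipschitz with constant $C$, which gives the last assertion. \qed

\subsection{Proof of Theorem B}

We start with \textit{(B1)}. Here $\abs{\nabla V}=2\abs x\leq1+V$ and $LV=-2n$, so $K=1$. If $\varphi\in C_H^{2,1}$, then $H\varphi=\frac12\sum_i(A_iA_{-i}+A_{-i}A_i)\varphi$ is bounded and Lipschitz. The estimate for $H^\sigma u$ is \textit{(A2)}.

For unit vectors $e,e'$, we have $\partial_e\partial_{e'}P_t=\partial_eP_{t/2}\,\partial_{e'}P_{t/2}$, an operator of norm at most $C/t$. The dyadic sum in the proof of Lemma \ref{Lem:Holder} gives $\norm{\partial_e\partial_{e'}P_tu}\leq Ct^{(\sigma-1)/2}$ for $t\leq1$. With Lemma \ref{Lem:Holder}(c) and $t=\abs{x-x'}^2$, we get
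$$\abs{\nabla u(x)-\nabla u(x')}\leq C\abs{x-x'}^\sigma.$$
Let $\rho=(1+\abs x)^{-1}$. By \textit{(A2)}, $u\leq C\rho^2$. Comparing $\partial_eu(x)$ with a difference quotient of step $\rho(x)/2$ gives $\abs{\nabla u}\leq C\rho^\sigma$. Thus $u$ and $\partial_{x_i}u$ are bounded in $C_H^{0,\sigma}$. Moreover,
$$\abs{x_iu}\leq C\rho^\sigma,\qquad\abs{\nabla(x_iu)}\leq C\rho^{\sigma-1}.$$
Use the second bound when $\abs{x-x'}\leq\rho(x)/2$, and the first otherwise. This shows that $x_iu$ is bounded in $C_H^{0,\sigma}$, and \textit{(B1)} follows.

For \textit{(B2)}, let $U_j$ be a mollification of $j\operatorname{dist}(\cdot,\Omega)$ at scale $1/j$. It is smooth, convex and nonnegative, and $e^{-U_j}\to\chi_\Omega$ almost everywhere. Theorem A applies with $K=1$ to $\cH_j=1-\Delta+\nabla U_j\cdot\nabla$ on $\Real^n$.

Let $\lambda\geq0$, and let $g_j$ be uniformly bounded with $g_j\to g$ locally uniformly. By \eqref{grad}, the functions $h_j=(\lambda+\cH_j)^{-1}g_j$ are uniformly bounded and Lipschitz. They satisfy
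$$\int\big(\nabla h_j\cdot\nabla\zeta+(\lambda+1)h_j\zeta-g_j\zeta\big)e^{-U_j}\,dx=0,\qquad\zeta\in C_c^\infty(\Real^n).$$
So they converge uniformly in $\overline\Omega$ to the solution $(\lambda+\cH)^{-1}g$ of the Neumann problem.

Extend $\psi=\cH\varphi$ to $\Real^n$ with the same supremum and Lipschitz constant, and take the obstacles $\varphi_j=\cH_j^{-1}\psi$. Their norms $\norm\cdot_*$ are at most $2$, and $\varphi_j\to\varphi$ in $\overline\Omega$. By Theorem A, a subsequence of the corresponding pairs $(u_j,w_j)$ converges locally uniformly to a pair $(u,w)$ with the required estimates. We can pass to the limit in
$$u_j=\frac{\sin\pi\sigma}\pi\int_0^\infty\lambda^{-\sigma}(\lambda+\cH_j)^{-1}w_j\,d\lambda.$$
Hence $\cH^\sigma u=w\geq0$, $u\geq\varphi$ and $w(u-\varphi)=0$ in $\Omega$. These conditions characterize the minimizer.

For \textit{(B3)}, let $\varphi_n$ be the conditional expectation of $\varphi$ given the first $n$ coordinates. Conditional expectation commutes with $\cO$ and does not increase $\norm\cdot$ or $\norm{\nabla\cdot}$. So $\norm{\varphi_n}_*\leq1$, and Theorem A applies in $\Real^n$ with $b=-x$, $V=1$ and $K=1$.

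Regard the solution $u_n$ as a function on $\Real^{\mathbb N}$. It is the minimizer for the obstacle $\varphi_n$, because $w_n\geq0$ and $w_n(u_n-\varphi_n)=0$. In the Hilbert space with norm $\Vert\cH^{\sigma/2}\cdot\Vert_{L^2}$, the function $u_n-\varphi_n$ is therefore the projection of $-\varphi_n$ onto the cone of nonnegative functions. Since $\varphi_n\to\varphi$ in that space, also $u_n\to u$. Thus $w_n\to\cH^\sigma u$ weakly in $L^2$, and $(u_n-\varphi_n)^{1/(1+\sigma)}\to(u-\varphi)^{1/(1+\sigma)}$ in $L^2$. The three bounds pass to these limits. \qed

\section{Computational Lemmas}\label{S5}

\begin{lem}\label{Lem:MP}
Assume \eqref{curv} for some $K\geq0$. Let $\Psi$ be $C^2$ and bounded above on $M\times[y_0,y_1]$, where $0<y_0<y_1$, and let $\Psi\leq\mu$ for $y=y_0$ and $y=y_1$. Suppose that, for some $N\geq0$,
$$-L\Psi+\Psi_{yy}\geq-N\abs{\bn\Psi}\qquad\hbox{wherever }\Psi>\mu.$$
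Then $\Psi\leq\mu$.
\end{lem}

\begin{proof}
Let $r$ be the distance to a fixed point, and $\chi=\log(1+r^2)$. Along minimizing geodesics, the Riccati inequality and \eqref{curv} give $\partial_r(-Lr)\leq K$. By Calabi's argument, $\chi$ has at each point a smooth upper support function $\tilde\chi$ with $\abs{\nabla\tilde\chi}\leq1$ and $-L\tilde\chi\leq C_M$ at that point.

Suppose that $\sup\Psi>\mu$, and put $\lambda=N+1$. For small $\eps$, the function $\Psi+\eps e^{\lambda y}-\eps^2\chi$ attains its maximum at a point where $\Psi>\mu$. At this point, which is interior,
$$\abs{\bn\Psi}\leq\eps^2+\eps\lambda e^{\lambda y},\qquad-L\Psi+\Psi_{yy}\leq C_M\eps^2-\eps\lambda^2e^{\lambda y}.$$
The hypothesis gives $(C_M+N)\eps\geq\lambda e^{\lambda y}\geq1$, which fails for small $\eps$.
\end{proof}

\begin{lem}\label{Lem:V}
Let $\varrho=S_11$.
\begin{enumerate}[(a)]
\item $(1+V)\varrho\leq C$, $\ T_t\varrho\leq\varrho$, and $T_t1\leq C\varrho/t$ for $t\leq1$.
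\item $\norm{\nabla T_tg}\leq C\min(t,1)^{-1/2}\norm g$.
\item If $g$ is bounded and Lipschitz, then
$$\abs{\nabla T_tg}\leq e^{Kt}\big(P_t\abs{\nabla g}+C\min\{(1+t)\norm g,\ t\norm{g/\varrho}\}\big).$$
\item If $g\in D(\cH)$, then $g\in D(L)$ and $\norm{Lg}\leq C(\norm g+\norm{\cH g})$. If also $g\geq0$, then $L^sg\leq\cH^sg$ for $0<s\leq1$.
\item If $\abs g\leq\varrho$, then $\norm{P_tg-T_tg}\leq Ct$. If also $g\in D(\cH)$, then $\norm{(\cH^\sigma-L^\sigma)g}_{1-\sigma}\leq C$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\psi=(1+V)^{-1}$ and $\lambda=1+K+2K^2$. By \eqref{pot}, $L\psi\geq-(K+2K^2)\psi$, that is, $(\lambda+\cH)\psi\geq1$. It\^o's formula and Fatou's lemma give $(\lambda+\cH)^{-1}1\leq\psi$. Since $T_t1$ decreases in $t$,
$$\varrho=\lambda\int_0^\infty e^{-\lambda t}T_{\lambda t}1\,dt\leq\lambda\psi,\qquad\varrho\geq(1-e^{-t})T_t1.$$
Finally, $T_t\varrho=S_1T_t1\leq\varrho$.

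(b) Duhamel's formula gives $T_t=P_{t/2}T_{t/2}-\int_{t/2}^tP_{t-r}VT_r\,dr$. For $t\leq1$, use \eqref{grad} and $VT_r1\leq C/r$. For $t>1$, use the semigroup law.

(c) We have $\abs{\nabla(e^{-hV}g)}\leq e^{-hV}(\abs{\nabla g}+Kh(1+V)\abs g)$. Apply this and \eqref{grad} repeatedly to $(P_he^{-hV})^kg$, with $h=t/k$. As $k\to\infty$, the Riemann sums of $V(X_r)$ converge to $I_t$, and dominated convergence yields
$$\abs{\nabla T_tg}(x)\leq e^{Kt}\Big(P_t\abs{\nabla g}(x)+K\,\mathbb E_x\big[(t+I_t)e^{-I_t}\abs{g(X_t)}\big]\Big).$$
The expectation is at most $(1+t)\norm g$. It also equals $\int_0^tT_{t-r}\big((1+V)T_r\abs g\big)\,dr$, which is at most $Ct\norm{g/\varrho}$ by (a).

(d) If $g=S_1\psi$, then $\abs{Vg}\leq V\varrho\norm\psi\leq C\norm\psi$ and $g=R_1(\psi-Vg)$. The comparison follows from $T_t\leq P_t$.

(e) The first claim follows from $P_tg-T_tg=\int_0^tP_{t-r}VT_rg\,dr$ and (a). For the second, write
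$$(\cH^\sigma-L^\sigma)g=\frac{\sin\pi\sigma}\pi\int_0^\infty\lambda^\sigma h_\lambda\,d\lambda,$$
where
$$h_\lambda=(\lambda+L)^{-1}g-(\lambda+\cH)^{-1}g=(\lambda+L)^{-1}V(\lambda+\cH)^{-1}g.$$
By (a), $\norm{V(\lambda+\cH)^{-1}g}\leq C/\lambda$. Hence $\norm{h_\lambda}\leq C\min(\lambda^{-1},\lambda^{-2})$ and $\norm{Lh_\lambda}\leq C/\lambda$. So the integral is bounded by $C$, and applying $P_t-1$ to it gives at most
$$C\int_0^\infty\lambda^\sigma\min(t\lambda^{-1},\lambda^{-2})\,d\lambda=Ct^{1-\sigma}.\qedhere$$
\end{proof}

\begin{lem}\label{Lem:Holder}
\begin{enumerate}[(a)]
\item If $0<\beta<1$ and $\norm g_\beta\leq1$, then $\norm{\nabla P_tg}\leq C\min(t,1)^{(\beta-1)/2}$, and
$$\abs{g(x)-g(x')}\leq Cd(x,x')^\beta,\qquad P_t\big(\abs{g-g(x)}^2\big)(x)\leq Ct^\beta.$$
\item $\norm{L^\sigma g}_{1-\sigma}\leq C\norm g_{1+\sigma}$.
\item If $\norm g_{1+\sigma}\leq1$, then $g\in C^1$, $\norm{\nabla g}\leq C$ and $\norm{\nabla g-\nabla P_tg}\leq Ct^{\sigma/2}$.
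\end{enumerate}
The gradient bound in (a), and (b), also hold for $\cH$, $T_t$ and the norms $\norm\cdot_{\beta,\cH}$.
\end{lem}

\begin{proof}
For $0<\beta<2$ and $t\leq1$, \eqref{grad} gives
$$\norm{\nabla P_tg-\nabla P_{2t}g}=\norm{\nabla P_t(g-P_tg)}\leq Ct^{(\beta-1)/2}\norm g_\beta.$$
Summing over the times $2^jt\leq1$, $j\geq0$, gives the gradient bound in (a). Summing over $2^{-j}t$ gives (c). For $T_t$ use Lemma \ref{Lem:V}(b).

For the rest of (a) we may assume $d(x,x')\leq1$ and $t\leq1$. Replacing $g$ by $P_tg$ costs $t^{\beta/2}$. The H\"older bound follows on taking $t=d(x,x')^2$. The last bound follows because, by \eqref{cov} and \eqref{grad}, the variance of $P_tg$ under $P_t(x,\cdot)$ is at most $Ct\norm{\nabla P_tg}^2$.

For (b), insert $\norm{(1-P_t)(1-P_h)g}\leq2\min(t,h)^{(1+\sigma)/2}\norm g_{1+\sigma}$ in the integral defining $L^\sigma$, and use $(1+\sigma)/2>\sigma$.
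\end{proof}

\begin{lem}\label{Lem:Poisson}
Let $0<s<1$, $y>0$ and $g\in L^\infty$.
\begin{enumerate}[(a)]
\item $\norm{\Pi_y^{1-s}L^sg}\leq Cy^{-2s}\norm g$.
\item If $L^sg\leq N$, then $\Pi_y^sg+CNy^{2s}$ decreases to $g$ almost everywhere as $y\downarrow0$.
\item If $Lg\leq N$ and $L^sg\in L^\infty$, then $P_{y^2}g-g\leq Cy^{2s}(\Pi_y^{1-s}-1)L^sg+CNy^2$.
\item If $g\geq0$ and $h\leq\kappa y^2$, then $P_h\Pi_y^sg\leq C_\kappa\Pi_y^sg$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), (b) and (c) it suffices to treat $R_\tau g$, so let $g\in D(L)$. Put $j(y,t)=t^{-s}e^{-y^2/4t}$. The substitution $t\mapsto y^2/(4\lambda t)$ gives
$$\lambda^s\int_0^\infty k_{1-s}(y,t)e^{-\lambda t}\,dt=\frac\lambda{\Gamma(1-s)}\int_0^\infty j(y,t)e^{-\lambda t}\,dt.$$
Also $y^{1-2s}\partial_yk_s=-2c_s\partial_tj$. Integrating by parts, we get
\begin{equation}\label{Pid}
\Gamma(1-s)\,\Pi_y^{1-s}L^sg=\int_0^\infty\partial_tj(y,t)\,P_tg\,dt=-\frac{y^{1-2s}}{2c_s}\,\partial_y\Pi_y^sg.
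\end{equation}
The first equality gives (a). The second gives the monotonicity in (b), and the limit is $g$ by weak* convergence. Similarly,
$$\Gamma(1-s)(\Pi_y^{1-s}-1)L^sg=\int_0^\infty t^{-s}\big(1-e^{-y^2/4t}\big)P_t(N-Lg)\,dt-CNy^{2-2s}.$$
The integrand is nonnegative. Its integral over $(0,y^2)$ is at least $cy^{-2s}(P_{y^2}g-g)$, which gives (c).

For (d), scale to $y=1$ and let $t>h$. With $q=t/(t-h)$,
$$k_s(1,t-h)/k_s(1,t)=q^{1+s}e^{-(q-1)/4t}.$$
If $t\geq2\kappa$, then $q\leq2$. If $t<2\kappa$, the ratio is at most $\sup_{q\geq1}q^{1+s}e^{-(q-1)/8\kappa}$.
\end{proof}

\begin{lem}\label{Lem:curved}
Let $0<s<1$, and let $\tilde k_s$ and $E_y^s$ be as in Section \ref{S3}.
\begin{enumerate}[(a)]
\item For $g\in L^\infty$, the function $E_y^sg(x)$ is a smooth solution of $\cE_sF=0$.
\item For $y\leq1$, we have $\tilde k_s\leq Ck_s$ for all $t$, $\ k_s\leq C\tilde k_s$ for $t\leq1$, and $0\leq1-\int\tilde k_s\,dt\leq Cy^{2s}$. For $y\geq1$, we have $\int\tilde k_s\,dt\leq Cy^{2s-2}e^{-Ky^2/2}$.
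\item If $\norm g\leq1$ and $L^sg\leq1$, then $y^{1-2s}\partial_yE_y^sg\geq-Ce^{-Ky^2/2}$ for all $y>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The kernel $k=k_s$ satisfies $k_t=k_{yy}+(1-2s)k_y/y$ and $yk_y+2tk_t=-2k$. Since $\theta'=1-2K\theta$, it follows that
$$\partial_t\tilde k_s=\partial_y^2\tilde k_s+\Big(\frac{1-2s}y+Ky\Big)\partial_y\tilde k_s.$$
Integrate by parts in $t$ and use elliptic regularity.

(b) Use $\theta'=e^{-2Kt}$, the inequality $0\leq1/\theta-1/t\leq2K$, and
$$\int_0^\infty\tilde k_s(y,t)\,dt=\frac1{\Gamma(s)}\int_{Ky^2/2}^\infty r^{s-1}e^{-r}\,dr.$$

(c) With $j$ as in the previous proof,
$$y^{1-2s}\partial_yE_y^sg=-2c_s\int_0^\infty\partial_t\big[j(y,\theta(t))\big]P_tg\,dt.$$
For $y\geq2$, the function $j(y,\theta(t))$ increases from $0$ to $(2K)^se^{-Ky^2/2}$, which gives the claim. For $y\leq2$ we compare with \eqref{Pid}. Uniformly in $y$, we have $\abs{\partial_tj}\leq Ct^{-1-s}$ and $\abs{\partial_t^2j}\leq Ct^{-2-s}$. For $t\leq1$, we have $\theta\geq ct$, $\abs{\theta-t}\leq Ct^2$ and $\abs{\theta'-1}\leq Ct$. Hence
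$$\int_0^\infty\abs{\partial_t\big[j(y,\theta(t))-j(y,t)\big]}\,dt\leq C\int_0^1t^{-s}\,dt+C\int_1^\infty\big(e^{-2Kt}+t^{-1-s}\big)\,dt\leq C.$$
Therefore $y^{1-2s}\partial_yE_y^sg\geq y^{1-2s}\partial_y\Pi_y^sg-C\geq-C$.
\end{proof}

\end{document}
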